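\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{applem}{Constant Term Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\TMF}{\mathit{TMF}}
\newcommand{\rKO}{\widetilde{KO}}
\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}

\title{Poincar\'e self-duality and string orientations up to homotopy}
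\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed manifold satisfies Poincar\'e duality for topological modular forms if and only if its tangent bundle is stably fibre homotopy equivalent to a string bundle, and if and only if its product with $S^2$ is homotopy equivalent to a string manifold. Explicitly, the condition is that the manifold is spin and that $\frac{p_1}{2}$ is twelve times the first Pontryagin class of an oriented vector bundle. This strengthens the Steenrod algebra obstruction of Douglas, Henriques, and Hill to an equivalence, and we obtain a corresponding equivalence at every later stage of the Whitehead tower of $BO$. We also show that the criterion does not follow from duality for all Steenrod operations together with any fixed divisibility of $\frac{p_1}{2}$, and that $F_4/G_2$ is not 5-brane.
\end{abstract}

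\maketitle

\section{Introduction}

Killing the homotopy groups of $BO$ one at a time produces a tower
\[
BO \la BSO \la BSpin \la BString \la BO\cov{9} \la \cdots
\]
of connected covers. We write $BO\cov n$ for the $(n-1)$-connected cover, so that $BSpin=BO\cov4$ and $BString=BO\cov5=BO\cov8$. A manifold whose stable tangent bundle lifts to $BO\cov n$ will be called an $O\cov n$-manifold; for $n=4$, $8$, and $9$ the usual names are spin, string, and 5-brane. A spin manifold is string exactly when the class $\lambda=\frac{p_1}{2}\in H^4(M;\ZZ)$ vanishes.

Each step up the tower makes Poincar\'e duality available in a finer homology theory: first integral homology, then real $K$-theory~\cite{abs}, and then the connective and periodic theories $\tmf$ and $\TMF$ of topological modular forms~\cite{ahr,tmfbook}. At the first two steps the implication can be reversed, since a manifold with a fundamental class in integral homology is orientable and one with a fundamental class in $KO$ is spin. At the third step a literal converse is impossible, because the existence of a fundamental class is a homotopy invariant and the vanishing of $\lambda$ is not. The most one can ask is that duality should detect string orientations up to homotopy.

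Douglas, Henriques, and Hill~\cite{dhh} studied this question in ordinary cohomology. They proved that the Poincar\'e duality isomorphism of a string manifold is linear over the subalgebras $\A(2)_2=\langle Sq^1,Sq^2,Sq^4\rangle$ and $\A(1)_3=\langle\beta,\mathcal P^1\rangle$ of the Steenrod algebras, and they characterized this linearity by means of the Thom class of the normal bundle. For a spin manifold their condition amounts to the divisibility of $\lambda$ by $6$, and they pointed out that $\CP^{11}$ and $\HP^7$ satisfy it without being string. Finer necessary conditions come from $K$-theory, beginning with the homotopy invariance of $p_1$ modulo $24$ found by Atiyah and Hirzebruch~\cite{ah}. The general problem of describing the manifolds orientable for a given homology theory was taken up by Hsiang and Wall~\cite{hw}. For $\tmf$, Ando, Blumberg, and Gepner~\cite{abg} showed that the obstruction to orienting a spin bundle depends only on $\lambda$. The orientability of multiples of the Hopf bundle over $\CP^\infty$ has been studied by Bauer~\cite{bauerproj} for $\tmf$, and by Bhattacharya and Chatham~\cite{bc} for higher real $K$-theories. We know of no earlier characterization of the $\tmf$-orientable bundles or manifolds.

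In this paper we give one. We replace self-duality of cohomology as a module over a subalgebra of the Steenrod algebra by self-duality of $\tmf\sm M_+$ as a module over $\tmf$, and we prove that the resulting obstruction is complete. A manifold $M$ is self-dual over $\tmf$ if and only if it is spin and
\[
\tfrac{p_1}{2}(M)=12\,p_1(W)\quad\text{for some oriented vector bundle $W$ over $M$},
\]
and this happens if and only if $M\times S^2$ is homotopy equivalent to a string manifold (Theorem~\ref{thm-string}). The factor $S^2$ can be omitted for simply connected manifolds of odd dimension at least $5$, though not in general. Compared with the string duality theorem of~\cite{dhh}, the hypothesis is weaker, the conclusion is stronger, and the two are now equivalent. The same equivalence between duality and geometry holds for every $n\geq4$, with the bordism spectrum $MO\cov n$ in place of $\tmf$ (Theorem~\ref{thm-alln}).

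The main point is that a Thom class in one of these theories forces a fibre homotopy equivalence. We prove this by trading Steenrod operations for Adams operations. Our induction is a version, modulo the skeletal filtration, of the argument by which Adams identified his upper and lower bounds for $J(X)$~\cite{adams3}; see also~\cite[Chapter V]{may}. His theorem, together with the Adams conjecture~\cite{quillen}, is the limiting case $n=\infty$ of our Theorem~\ref{thm-adams}. That the displayed equation is necessary for $M$ to be homotopy equivalent to a string manifold is likewise implicit in the work of Atiyah--Hirzebruch and Adams. To treat periodic $\TMF$ we use the vanishing of the constant term of a modular form of weight two, a device also used by Tachikawa and Yamashita~\cite{ty}.

In section~\ref{sec-psd} we define self-duality over a ring spectrum, characterize it for $MO\cov n$ and for $\tmf$, and compare the result with what Steenrod operations and divisibility conditions can detect. In section~\ref{sec-examples} we apply the criterion to projective spaces and to an $8$-manifold, and we settle the case of $F_4/G_2$, which was left open in~\cite{dhh}. The appendix supplies the fact about $\TMF$ that is used in the proof.

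\section{Poincar\'e self-duality and complete obstructions}\label{sec-psd}

Manifolds are smooth, closed, and connected, and $X$ is a finite connected CW complex with one vertex. By a bundle over $X$ we mean an element $V\in\rKO(X)$, so bundles have rank zero and the Thom spectrum $X^V$ has its bottom cell in dimension zero. The tangent bundle of a manifold, normalized in this way, is written $\tau$.

Let $F^n=F^n(X)\subset KO(X)$ be the ideal of classes that vanish on the $(n-1)$-skeleton. Then $F^iF^j\subset F^{i+j}$, and a bundle lies in $F^n$ exactly when it lifts to $BO\cov n$. Thus $F^2$, $F^3=F^4$, and $F^5=F^8$ consist of the orientable, spin, and string bundles. Let $T=T(X)\subset F^1$ be the group of stably fibre homotopy trivial bundles. Two bundles are \emph{$J$-equivalent} if their difference lies in $T$.

For a ring spectrum $R$, an \emph{$R$-Thom class} of $V$ is a map $X^V\ra R$ that restricts to the unit on the bottom cell. The existence of one depends only on the $J$-equivalence class of $V$. An \emph{$R$-fundamental class} of a $d$-manifold $M$ is an element of $R_d(M)$ sent to the unit by the collapse map $M\ra S^d$. The following definition is modelled on~\cite[Definition 2.1]{dhh}.

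\begin{defn}
Let $R$ be a connective commutative ring spectrum with $\pi_0R=\ZZ$. A manifold $M$ is \emph{Poincar\'e self-dual over $R$} if $R\sm DM_+$ is equivalent as an $R$-module to some suspension of $R\sm M_+$. Here $D$ denotes the Spanier--Whitehead dual.
\end{defn}

No compatibility with products is required. As in the case of Steenrod operations~\cite[Theorems 2.2 and 2.10]{dhh}, the condition can be tested on the Thom class or on the top cell.

\begin{lem}\label{lem-thom}
For any ring spectrum $R$, a manifold $M$ has an $R$-fundamental class if and only if $-\tau$ has an $R$-Thom class. If $R$ is connective and commutative with $\pi_0R=\ZZ$, these conditions hold if and only if $M$ is self-dual over $R$.
\end{lem}

\begin{proof}
Let $d=\dim M$. The first claim follows from Atiyah's equivalence $\Sigma^dDM_+\simeq M^{-\tau}$, under which the bottom cell is dual to the collapse map~\cite{atiyah}. A Thom class gives a Thom equivalence $R\sm M^{-\tau}\simeq R\sm M_+$, hence self-duality.

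Conversely, suppose that $R\sm M^{-\tau}\simeq\Sigma^iR\sm M_+$. Smashing over $R$ with $H\F_2$ shows that $i=0$. The group $\pi_0(R\sm M^{-\tau})$ is generated by the bottom cell, and $R\sm M_+\ra R$ is an isomorphism on $\pi_0$. So the composite $M^{-\tau}\ra R\sm M^{-\tau}\simeq R\sm M_+\ra R$ is a Thom class up to sign.
\end{proof}

We will work one prime at a time. For each prime $p$ fix an odd integer $k>1$, equal to $3$ if $p=2$ and generating $(\ZZ/p^2)^\times$ if $p$ is odd. Let $\psi=\psi^k$ be the Adams operation, regarded as a ring map $KO_{(p)}\ra KO_{(p)}$. We use the following facts. The first three are the standard properties of the cannibalistic class; see \cite[\S5]{adams2}, \cite{adams3}, and \cite[Chapter V]{may}. The fourth is the Adams conjecture~\cite{quillen}.

\begin{enumerate}
\item[(A1)] There is a natural homomorphism $\rho=\rho^k:F^2_{(p)}\ra1+F^1_{(p)}$, taking sums to products, such that $\psi U_V=\rho(V)U_V$ whenever $U_V$ is the Atiyah--Bott--Shapiro Thom class of a spin structure on $V$.
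\item[(A2)] The operations $\rho$ and $\psi$ commute.
\item[(A3)] For $i\geq2$ and $x\in\rKO(S^i)_{(p)}$ we have $\psi x-x=e_ix$ and $\rho(x)=1+b_ix$, where
\[
e_{4t}=k^{2t}-1,\qquad b_{4t}=(k^{2t}-1)\frac{B_{2t}}{4t}\in\ZZ_{(p)},
\]
and $e_i=0$, $b_i=1$ if $4\nmid i$. Here $B_{2t}$ is the Bernoulli number.
\item[(A4)] $(\psi-1)F^1_{(p)}\subset T_{(p)}$.
\end{enumerate}
For every $i$, at least one of $e_i$ and $b_i$ is a unit in $\ZZ_{(p)}$. Indeed, if $p-1$ does not divide $2t$ then $e_{4t}$ is a unit. If $p-1$ divides $2t$, then $B_{2t}$ has $p$-adic valuation $-1$ by von Staudt's theorem, while $k^{2t}-1$ has valuation one greater than that of $4t$; so $b_{4t}$ is a unit.

\begin{thm}\label{thm-adams}
Let $n\geq4$. For a bundle $V$ over $X$ the following are equivalent.
\begin{enumerate}
\item $V$ is $J$-equivalent to a bundle that lifts to $BO\cov n$; that is, $V\in T+F^n$.
\item $V$ has an $MO\cov n$-Thom class.
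\item $V$ has a $KO$-Thom class $U$ such that, for every prime $p$, the class $\psi U-U$ vanishes on the $(n-1)$-skeleton of $X^V$.
\item $V$ is spin, and $V\in(\psi-1)F^2_{(p)}+F^n_{(p)}$ for every prime $p$.
\end{enumerate}
\end{thm}

\begin{proof}
A lift to $BO\cov n$ induces a map of Thom spectra to $MO\cov n$, so (1) implies (2).

Assume (2), and let $U$ be the image of the Thom class under $MO\cov n\ra MSpin\ra KO$. The cofibre of the unit $\Sph\ra MO\cov n$ is $(n-1)$-connected, so on the $(n-1)$-skeleton $U$ factors through the unit of $KO$. The unit is fixed by $\psi$, and (3) follows.

Assume (4). By (A4), the image of $V$ in $F^1/(T+F^n)$ vanishes after localization at every prime. It is therefore zero, which is (1).

It remains to deduce (4) from (3). Since $X^V$ is connective, $U$ lifts to the connective cover $ko$. The groups $H^1(ko;\F_2)$ and $H^2(ko;\F_2)$ vanish, so $Sq^1$ and $Sq^2$ annihilate the mod $2$ Thom class, and $V$ is spin. By the Thom isomorphism, $U=a^{-1}U_V$ for some $a\in1+F^1$. Fix $p$, and for the rest of the proof localize all groups at $p$. By (A1), condition (3) says that
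\begin{equation}\label{eq-cong}
\rho(V)\equiv\psi(a)/a\pmod{F^n}.
\end{equation}
The group $F^1/F^2$ has exponent at most $2$, and each of its elements is represented by $L-1$ for a real line bundle $L$. Since $k$ is odd, $\psi L=L$. Multiplying $a$ by a suitable $L$, we may therefore assume that $a\in1+F^2$.

For $i\geq2$ and $x\in F^i$, the restriction of $x$ to the $i$-skeleton is pulled back from the wedge of spheres $X^{(i)}/X^{(i-1)}$. Hence (A3) gives
\begin{equation}\label{eq-graded}
\psi x-x\equiv e_ix,\qquad\rho(x)\equiv1+b_ix\pmod{F^{i+1}}.
\end{equation}

Suppose that $2\leq i<n$ and that $V\in F^i$ and $a=1+\alpha\in1+F^i$ satisfy \eqref{eq-cong}. We have arranged this for $i=2$. Since $\psi(a)/a=1+(\psi\alpha-\alpha)/a$, the congruences \eqref{eq-cong} and \eqref{eq-graded} give
\[
b_iV\equiv e_i\alpha\pmod{F^{i+1}}.
\]
Choose $r,s\in\ZZ_{(p)}$ with $re_i+sb_i=1$, and put $W=rV+s\alpha\in F^i$. Modulo $F^{i+1}$ we have
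\[
e_iW\equiv re_iV+sb_iV=V,\qquad b_iW\equiv re_i\alpha+sb_i\alpha=\alpha.
\]
By \eqref{eq-graded}, the elements
\[
V'=V-(\psi-1)W,\qquad a'=a/\rho(W)
\]
lie in $F^{i+1}$ and $1+F^{i+1}$ respectively. By (A1) and (A2), passing from $(V,a)$ to $(V',a')$ multiplies both sides of \eqref{eq-cong} by the same unit $\rho(W)/\psi\rho(W)$. So $(V',a')$ satisfies our hypothesis with $i+1$ in place of $i$. On reaching $i=n$ we have moved $V$ into $F^n$ by subtracting elements of $(\psi-1)F^2$, as required.
\end{proof}

Applied to the normal bundle of a manifold, this gives a geometric description of self-duality at each stage of the tower.

\begin{thm}\label{thm-alln}
Let $n\geq4$. For a manifold $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is Poincar\'e self-dual over $MO\cov n$.
\item The tangent bundle of $M$ is $J$-equivalent to a bundle that lifts to $BO\cov n$.
\item $M\times S^2$ is homotopy equivalent to an $O\cov n$-manifold.
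\end{enumerate}
If $M$ is simply connected and of odd dimension at least $5$, these conditions hold if and only if $M$ itself is homotopy equivalent to an $O\cov n$-manifold.
\end{thm}

\begin{proof}
Since $T+F^n$ is a group, Lemma~\ref{lem-thom} and Theorem~\ref{thm-adams} show that (1) and (2) are equivalent. The $J$-equivalence class of the tangent bundle is a homotopy invariant~\cite{atiyah}, and the stable tangent bundle of $M\times S^2$ restricts to that of $M$. So (2) holds if either $M\times S^2$ or $M$ is homotopy equivalent to an $O\cov n$-manifold.

Conversely, suppose that $\tau$ is $J$-equivalent to $\xi\in F^n$. In particular $M$ is orientable. If $\dim M\leq2$, then $M\times S^2$ is stably parallelizable and (3) holds. In general $-\xi$ is a vector bundle reduction of the Spivak fibration of $M$, so there is a degree one normal map $f:M'\ra M$ covered by a map from the stable normal bundle of $M'$ to $-\xi$. For $\dim M\geq3$, consider
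\[
f\times\mathrm{id}:(M'\times D^3,M'\times S^2)\ra(M\times D^3,M\times S^2).
\]
The target has dimension at least $6$, and the inclusion of its connected boundary is an isomorphism on fundamental groups. By the $\pi$--$\pi$ theorem~\cite[Theorem 3.3]{wallbook}, this map is normally bordant to a homotopy equivalence of pairs. The boundary of the new source is homotopy equivalent to $M\times S^2$, and its stable tangent bundle is pulled back from $\xi$. This proves (3).

If $M$ is simply connected of odd dimension at least $5$, the surgery obstruction group vanishes, so $f$ itself is normally bordant to a homotopy equivalence~\cite{wallbook}.
\end{proof}

At the string stage we can replace the bordism spectrum by topological modular forms, and we can make the condition explicit.

\begin{prop}\label{prop-bundles}
For a bundle $V$ over $X$ the following are equivalent.
\begin{enumerate}
\item $V$ has a $\tmf$-Thom class.
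\item $V$ has a $\TMF$-Thom class.
\item $V$ is $J$-equivalent to a string bundle.
\item $V$ is spin, and $\lambda(V)=12\,p_1(W)$ in $H^4(X;\ZZ)$ for some oriented bundle $W$.
\end{enumerate}
\end{prop}

\begin{proof}
The ring maps $MString\ra\tmf\ra\TMF$ of \cite{ahr} and \cite[Chapter 10]{tmfbook} show that (3) implies (1) and that (1) implies (2).

In the appendix we construct a unit-preserving map $c:\TMF\ra KO$ such that, for every $p$, the map $(\psi-1)c$ annihilates the $\TMF^0$-cohomology of any finite spectrum with cells in dimensions $0$ through $4$. If $U$ is a $\TMF$-Thom class, then $cU$ satisfies condition (3) of Theorem~\ref{thm-adams} with $n=5$. Since $F^5=F^8$, this shows that (2) implies (3).

To compare (3) and (4), recall that $p_1:F^2\ra H^4(X;\ZZ)$ and $\lambda:F^4\ra H^4(X;\ZZ)$ are homomorphisms, and that $\lambda$ has kernel $F^8$. For $W\in F^2$ and $k$ odd, the bundle $\psi^kW-W$ lies in $F^3=F^4$, because $\psi^k$ is the identity on $\rKO(S^2)$. Moreover
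\begin{equation}\label{eq-lambda}
\lambda(\psi^kW-W)=\tfrac{k^2-1}{2}\,p_1(W).
\end{equation}
Indeed, this holds rationally, and it suffices to check it on large skeleta of $BSO$, where $H^4(-;\ZZ)\cong\ZZ$ is torsion free. By our choice of $k$, the integer $(k^2-1)/2$ is a unit multiple of $12$ in $\ZZ_{(p)}$. So for a spin bundle $V$, formula \eqref{eq-lambda} shows that
\[
V\in(\psi-1)F^2_{(p)}+F^8_{(p)}\quad\Longleftrightarrow\quad\lambda(V)\in12\,p_1(F^2)_{(p)}.
\]
The left side holds for all $p$ exactly when (3) holds, by Theorem~\ref{thm-adams}. The right side holds for all $p$ exactly when $\lambda(V)\in12\,p_1(F^2)$.
\end{proof}

\begin{thm}\label{thm-string}
For a manifold $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is Poincar\'e self-dual over $\tmf$.
\item $M$ has a $\TMF$-fundamental class.
\item $M$ is spin, and $\frac{p_1}{2}(M)=12\,p_1(W)$ for some oriented bundle $W$ over $M$.
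\item The tangent bundle of $M$ is $J$-equivalent to a string bundle.
\item $M\times S^2$ is homotopy equivalent to a string manifold.
\end{enumerate}
If $M$ is simply connected and of odd dimension at least $5$, these conditions hold if and only if $M$ is homotopy equivalent to a string manifold.
\end{thm}

\begin{proof}
Conditions (3) and (4) of Proposition~\ref{prop-bundles} are unchanged when $V$ is replaced by $-V$. Applying that proposition to $-\tau$ and using Lemma~\ref{lem-thom} gives the equivalence of (1) through (4). The rest is Theorem~\ref{thm-alln} with $n=8$.
\end{proof}

The theorem can be read as a recognition principle that gives information in both directions:
\begin{quote}
\emph{If $M$ is not spin, or if $\frac{p_1}{2}(M)$ is not twelve times the first Pontryagin class of an oriented bundle, then no manifold homotopy equivalent to $M$ is string. Otherwise, every homotopy invariant obstruction to string orientations vanishes on $M\times S^2$.}
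\end{quote}
In particular, the string and 5-brane duality statements of \cite[Propositions 2.5 and 2.7]{dhh} hold under weaker hypotheses.

\begin{cor}\label{cor-steenrod}
If $M$ is self-dual over $MO\cov n$, with $n\geq 4$, then at every prime its Poincar\'e duality isomorphism is linear over the algebra generated by the Steenrod operations of degree less than $n$. In particular, it is linear over $\A(2)_2$ and $\A(1)_3$ whenever $M$ is spin and $\frac{p_1}{2}(M)=12\,p_1(W)$ for an oriented bundle $W$.
\end{cor}

\begin{proof}
The mod $p$ Thom class of $-\tau$ is pulled back from $MO\cov n$, whose cohomology vanishes in degrees strictly between $0$ and $n$. So the operations of those degrees annihilate it, and the Cartan formula shows that they commute with the Thom isomorphism, as in \cite[Theorem 2.2]{dhh}. For the last claim take $n=8$.
\end{proof}

In low dimensions the bundle $W$ can be eliminated, leaving a criterion in ordinary cohomology.

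\begin{prop}\label{prop-low}
If $M$ is self-dual over $\tmf$, then $\frac{p_1}{2}(M)=12y$ for some $y\in H^4(M;\ZZ)$ whose mod $2$ reduction is the square of a class in $H^2(M;\F_2)$. For spin manifolds of dimension at most $9$ the converse holds.
\end{prop}

\begin{proof}
The first claim follows from the relation $p_1\equiv w_2^2\pmod2$. For the converse, let $B$ be the homotopy pullback of the reduction and squaring maps
\[
K(\ZZ,4)\ra K(\F_2,4)\la K(\F_2,2).
\]
The classes $p_1$ and $w_2$ define a map $BSO\ra B$. Since $p_1$ takes the value $\pm2$ on a generator of $\pi_4BSO$, this map identifies $B$ with the seventh Postnikov section of $BSO$. The hypothesis provides a map $M\ra B$ classifying $y$. The only obstruction to lifting it to $BSO$ lies in $H^9(M;\ZZ)$ and is pulled back from $H^9(B;\ZZ)$. The former group is torsion free, and the latter is torsion because $B$ is rationally $K(\mathbb Q,4)$. Hence $y=p_1(W)$ for an oriented bundle $W$, and Theorem~\ref{thm-string} applies.
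\end{proof}

In arbitrary dimensions the requirement that $y$ come from a bundle is essential. It cannot be replaced by duality for more Steenrod operations, by a congruence, or by duality over a ring spectrum with finitely many homotopy groups. Write $P_m\Sph$ for the $m$th Postnikov section of the sphere spectrum.

\begin{thm}\label{thm-strict}
For all positive integers $m$ and $N$ there is a spin manifold $M$ that is not self-dual over $\tmf$, although
\begin{enumerate}
\item at every prime, its Poincar\'e duality isomorphism is linear over the whole Steenrod algebra;
\item the class $\frac{p_1}{2}(M)$ is divisible by $N$; and
\item $M$ is self-dual over $P_m\Sph$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $m\geq4$. Let $\delta=24N$, and let $g:S^4\ra S^4$ have degree $\delta$. The homotopy fibre of $g$ is $2$-connected and has finite homotopy groups. Take a Moore--Postnikov factorization
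\[
S^4\xrightarrow{\ i\ }Y\xrightarrow{\ f\ }S^4
\]
of $g$, in which $Y$ is obtained from $S^4$ by attaching cells of dimension at least $m+2$ and the fibre of $f$ is the $m$th Postnikov section of the fibre of $g$. The fibre of $f$ is then a finite tower of fibrations with fibres $K(A,l)$, where $A$ is finite and $l\geq3$. Anderson and Hodgkin~\cite{anho} proved that such Eilenberg--Mac\,Lane spaces have vanishing reduced complex $K$-theory. By the universal coefficient sequence their reduced complex $K$-homology vanishes too, and so does their reduced $KO$-homology, because $KU\simeq KO\sm C\eta$ with $\eta$ nilpotent. By the Serre spectral sequence for $KO$-homology, $f$ is a $KO_*$-isomorphism.

It follows that $i_*[S^4]$ is divisible by $\delta$ in $\rKO_4(Y)$. It is therefore divisible by $\delta$ in $\rKO_4(X)$ for some finite subcomplex $X\subset Y$ containing $S^4$. Pairing with $i_*[S^4]$, we see that every bundle $W$ over $X$ restricts to a multiple of $\delta$ in $\rKO(S^4)=\pi_4KO$. Now $X$ is $3$-connected, restriction identifies $H^4(X;\ZZ)$ with $H^4(S^4;\ZZ)=\ZZ$, and $\lambda:\rKO(S^4)\ra\ZZ$ is an isomorphism. So for every $W$,
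\[
12\,p_1(W)=24\,\lambda(W)\in24\delta\,\ZZ.
\]
Let $H$ generate $\rKO(S^4)$ and put $V=f^*H\in\rKO(X)$. Then $\lambda(V)=\pm\delta$, so $V$ fails condition (4) of Proposition~\ref{prop-bundles}.

Thicken $X$ to a compact codimension zero submanifold of a Euclidean space. Over it form the disc bundle of a vector bundle of positive rank representing $V$, and let $M$ be the double of this disc bundle. There is a map $\pi:M\ra X$ that has a section up to homotopy and satisfies $\tau=\pi^*V$. Thus $M$ is spin and (2) holds. Pulling back along the section shows that $M$ fails condition (3) of Theorem~\ref{thm-string}, so it is not self-dual over $\tmf$.

The bundle $-\tau$ is pulled back from $-H$. A Steenrod operation of positive degree can act nontrivially on the Thom class of $-H$ only if it has degree $4$, which forces $p=2$ or $p=3$. At these primes $f^*$ vanishes on $H^4(S^4;\F_p)$. Hence all operations of positive degree annihilate the Thom class of $-\tau$, and the Cartan formula gives (1).

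Finally, the $(m+1)$-skeleton of $X$ is $S^4$, and there $V=\delta H$ is stably fibre homotopy trivial because $\pi_3\Sph=\ZZ/24$. So $-V$ has an $\Sph$-Thom class over that skeleton. Its image in $P_m\Sph$ extends over $X^{-V}$, since the remaining cells have dimension at least $m+2$. Pulling back to $M$ and applying Lemma~\ref{lem-thom} gives (3).
\end{proof}

\section{Examples}\label{sec-examples}

Table~\ref{table-chart} compares three conditions, each implied by the next: self-duality with respect to $\A(2)_2$ and $\A(1)_3$, self-duality over $\tmf$, and the existence of a string orientation. The first is determined by the results of~\cite{dhh}, and the second by Theorem~\ref{thm-string}.

\begin{table}[ht]
\centering
\caption{Duality and string orientations.}\label{table-chart}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Manifold & Steenrod duality & Duality over $\tmf$ & String\\
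\hline
$\RP^d$, $d\geq4$ & $8\mid d+1$ & $8\mid d+1$ & $8\mid d+1$\\ \hline
$\CP^d$, $d\geq2$ & $12\mid d+1$ & $24\mid d+1$ & Never\\ \hline
$\HP^d$, $d\geq2$ & $6\mid d-1$ & $24\mid d-1$ & Never\\ \hline
Those of Theorem~\ref{thm-strict} & Yes & No & No\\ \hline
The $8$-manifold below & Yes & Yes & No\\ \hline
\end{tabular}
\end{table}

For $\RP^d$ the group $H^4$ is $\ZZ/2$, so duality over $\tmf$ is equivalent to being string. The space $\CP^d$ is spin for odd $d$, and then $\lambda=\frac{d+1}{2}x^2$, where the generator $x^2$ of $H^4$ is the first Pontryagin class of the Hopf bundle. On $\HP^d$ we have $\lambda=(d-1)u$ for a generator $u$. Every bundle over $\HP^d$ is spin and the Hopf bundle has $p_1=\pm2u$, so the first Pontryagin classes are exactly the even multiples of $u$. These computations give the first three rows.

In particular, duality over $\tmf$ fails for both $\CP^{11}$ and $\HP^7$, the manifolds that escaped the obstruction of \cite[Remark 2.6]{dhh}. In the other direction, $\CP^{23}\times S^2$ and $\HP^{25}\times S^2$ are not string but are homotopy equivalent to string manifolds.

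The factor $S^2$ in Theorem~\ref{thm-string} is needed even for simply connected manifolds. Given a unimodular lattice of signature $\sigma$ and a characteristic vector $v$ with $v^2\equiv\sigma\pmod{224}$, there is a $3$-connected $8$-manifold with that intersection form and with $\lambda=v$~\cite{wall,ek}. Take the sum of four copies of $E_8$, and let $v$ be $24$ times a root. Then $v^2-\sigma=1152-32=5\cdot224$, so such a manifold exists, and it is self-dual over $\tmf$ by Proposition~\ref{prop-low}. A string $8$-manifold has signature $\frac{7}{45}p_2=-224\,\hat A$, which is divisible by $224$. Our manifold has signature $32$, so it is not homotopy equivalent to a string manifold.

Lastly we consider the quotient $F_4/G_2$ defined by the chain $G_2\subset Spin(7)\subset Spin(9)\subset F_4$. It is shown in~\cite{dhh} that this manifold is string and is self-dual for the whole Steenrod algebra at every prime. Whether it is 5-brane is left undecided in Table~1 there.

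\begin{prop}
The manifold $F_4/G_2$ is not self-dual over $MO\cov9$. Consequently no manifold homotopy equivalent to it is 5-brane.
\end{prop}

\begin{proof}
Write $\mathbf 7$ for the vector representation of $Spin(7)$ and for its restriction to $G_2$. As representations of $G_2$,
\[
\mathfrak{spin}(7)/\mathfrak g_2=\mathbf7,\qquad\mathfrak{spin}(9)/\mathfrak{spin}(7)=2\cdot\mathbf7\oplus\RR,\qquad\mathfrak f_4/\mathfrak{spin}(9)=2\cdot\mathbf7\oplus\RR^2.
\]
So $\tau=5\xi$, where $\xi$ is the stable class of $F_4\times_{G_2}\mathbf7$.

We use the homotopy groups $\pi_7F_4=0$, $\pi_6G_2=\ZZ/3$, $\pi_6Spin(7)=0$, and $\pi_7Spin(7)=\ZZ$; see~\cite{mimura}. A generator $\alpha:S^7\ra Spin(7)$ projects to a map of degree $\pm3$ into $Spin(7)/G_2=S^7$, and it extends to a map $\bar\alpha:D^8\ra F_4$. The inclusion of $Spin(7)/G_2$ and the projection of $\bar\alpha$ together define a map
\[
C=S^7\cup_{\pm3}D^8\ra F_4/G_2.
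\]
The pullback of $\xi$ is trivialized over $S^7$ by the action of $Spin(7)$ on $\mathbf7$, and over $D^8$ by the lift $\bar\alpha$. The two trivializations differ by the image of $\alpha$ in $\pi_7SO(7)$. Hence $\xi|_C$ is pulled back, along the collapse $C\ra S^8$, from the bundle with this clutching function. The image of $\pi_7SO(7)$ in $\pi_7SO=\ZZ$ has index at most $2$, since $\pi_7(SO/SO(7))=\ZZ/2$. Therefore $\xi|_C$, and with it $\tau|_C$, generates $\rKO(C)=\pi_7SO/3=\ZZ/3$.

The $J$-homomorphism $\pi_7SO\ra\pi_7\Sph=\ZZ/240$ is onto, so it is injective modulo $3$, and $T(C)=0$. Also $F^9(C)=0$, because $C$ has dimension $8$. Thus $\tau\notin T+F^9$, and Theorem~\ref{thm-alln} gives the result.
\end{proof}

\appendix

\section*{Appendix. The constant term of a topological modular form}

Here we construct the map used in Proposition~\ref{prop-bundles}. We need two known facts. First, there is a ring map $\TMF\ra KO(\!(q)\!)$ that takes an element of $\pi_{2w}\TMF$, after complexification, to the $q$-expansion of the associated weakly holomorphic modular form of weight $w$ \cite[Appendix A]{hl}. Second,
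\[
\pi_0\TMF=\ZZ[j],\quad\pi_1\TMF=\F_2[j]\,\eta,\quad\pi_2\TMF=\F_2[j]\,\eta^2,\quad\pi_3\TMF=\ZZ/24\cdot\nu,
\]
where $\eta$ and $\nu$ come from the sphere. These groups are read off from the homotopy of $\tmf$ by inverting $\Delta^{24}$; see \cite{bauer,br} and \cite[Chapter 13]{tmfbook}.

As a $KO$-module, $KO(\!(q)\!)$ is $\bigvee_{l<0}KO\cdot q^l\vee\prod_{l\geq0}KO\cdot q^l$. Define $c:\TMF\ra KO$ by composing the ring map above with the projection to the coefficient of $q^0$. The map $c$ is not multiplicative, but it preserves the unit.

\begin{applem}
Let $Z$ be a finite spectrum with cells in dimensions $0$ through $4$. For every map $z:Z\ra\TMF$ and every prime $p$, the composite $(\psi-1)cz:Z\ra KO_{(p)}$ is null.
\end{applem}

\begin{proof}
A weakly holomorphic modular form $h$ of weight $2$ determines a meromorphic differential $h\,dq/q$ on the $j$-line whose only possible pole is at the cusp. By the residue theorem, the constant term of $h$ is zero. Since $\pi_4KO\ra\pi_4KU$ is injective, $c$ vanishes on $\pi_4\TMF$.

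Let $E$ be the connective cover of $\TMF$, and let $\theta:E\ra KO_{(p)}$ be the restriction of $(\psi-1)c$. The map $z$ lifts to $E$. The powers of $j$ define a map
\[
P=\bigvee_{l\geq0}\Sph\ra E
\]
that is an isomorphism on $\pi_0$, $\pi_1$, and $\pi_2$ and is onto on $\pi_3$. Its cofibre $Q$ is therefore $3$-connected. Since $\psi$ is the identity on $\pi_0KO_{(p)}$, the map $\theta$ is null on $P$, and so it factors through a map $\bar\theta:Q\ra KO_{(p)}$.

In the exact sequence $\pi_4E\ra\pi_4Q\ra\pi_3P$ the last group is annihilated by $24$, and $\bar\theta$ vanishes on the image of the first. As $\pi_4KO_{(p)}$ is torsion free, $\bar\theta$ vanishes on all of $\pi_4Q$. Give $Q$ a cell structure with no cells below dimension $4$. The composite $Z\ra E\ra Q$ factors through the $4$-skeleton of $Q$, which is a wedge of $4$-spheres, and $\bar\theta$ is null on that wedge.
\end{proof}

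\end{document}
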